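\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Universal symplectic line arrangements]{Twisted monomial arrangements, braid monodromy factorizations, and universal symplectic line arrangements}
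\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct an arrangement of symplectic lines in $\CP^2$, with only double and triple points, such that the fundamental group of its complement contains every finitely presented group. In particular, this group contains all finite groups, is not residually finite, and has unsolvable word problem. The arrangement is obtained from a special plane section of a monomial reflection arrangement in $\C^7$, by replacing multiple points with twisted arrangements. The twists impose relations only on the action of the group on certain normal subgroups. We choose them so that a universal acyclic group, detected in a quotient of a Deligne--Mostow group, lifts through a tower of central extensions. The corresponding problem for complex lines is not settled here.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
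\tableofcontents

\section{Introduction}

\subsection{Line arrangements and their groups}
A \emph{symplectic line arrangement}, in the sense of Ruberman and Starkston \cite{RS}, is a finite union of symplectic spheres in $\CP^2$, each homologous to a line, any two of which meet once, transversally and positively. Its complement has much in common with that of a complex line arrangement. The cohomology ring is the Orlik--Solomon algebra, there is a minimal cell structure \cite{Sug1}, and the Alexander polynomial obeys divisibility relations \cite{AG}.

Two basic questions about the group of a complex arrangement are whether it is torsion-free \cite[Problem~2.3]{FR} and whether it is residually finite. The second is a case of Zariski's question on plane curves \cite{Zar}. Koberda and Suciu \cite{KS} answer both affirmatively for graphic arrangements, and record the general case as open.

For symplectic curves with components of higher degree the situation is better understood. Kulikov \cite{Kul} characterized the groups of Hurwitz curves, Kulikova \cite{Kva} found a non-Hopfian one, and Suciu \cite{Suc} realized her example in degree $12$ by twisting a union of quartics. These constructions repeat a braid factorization several times and conjugate one of the copies. Two lines meet only once, so for line arrangements no factor can be repeated.

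For lines, Delucchi and Falk \cite{DF} showed that the group attached to the non-Pappus pseudoline arrangement is not a complex arrangement group. Sugawara \cite{Sug1,Sug2} produced many new complements by tying $2$-knots into the lines, but this leaves the symplectic category whenever the knot has non-zero rational Alexander module.

\subsection{A universal arrangement}
Our main result is that there is no restriction at all on the finitely presented subgroups of the group of a symplectic line arrangement.

\begin{theoremx}\label{thm:main}
There is a symplectic line arrangement $\cL\subset\CP^2$, with only double and triple points, such that every finitely presented group embeds in every subgroup of finite index of $\pi_1(\CP^2\setminus\cL)$. Moreover, $\cL$ is a Hurwitz curve, and the same conclusion holds for the group of its affine part.
\end{theoremx}

\begin{corollary}
The group $\pi_1(\CP^2\setminus\cL)$ contains all finite groups, infinite simple groups, and infinite groups with property \textup{(T)}. It is not virtually torsion-free, residually finite, residually solvable or linear, and its word problem is unsolvable.
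\end{corollary}

We do not claim that $\cL$ is isotopic to a complex arrangement. Thus the theorem settles the symplectic forms of the two questions above, and makes no assertion about the complex ones.

\subsection{The retraction obstruction}
In a symplectic arrangement, a point of multiplicity $k$ can be replaced by a small copy of any arrangement of $k$ lines, glued in by any braid. This is a partial conjugation of the braid monodromy, of the kind used in \cite{Moi,ADK,Suc}. The difficulty is that the group of the inserted arrangement is a retract of the new group, whatever the braid. So the gluing creates no new subgroup locally.

We get around this in three steps. First, we insert at two points of a plane section of a higher-dimensional arrangement. The relations of the ambient arrangement then survive in the \emph{action} of the group on a large normal subgroup (Lemma~\ref{lem:proj}). They take the place of the repeated factorization. Second, we compare twisted with untwisted relations. This yields a chain of quotient maps, each with a kernel that centralizes a known normal subgroup. Third, some of the twists make different strands of a pure braid group interchangeable. In the last quotient, all the known normal subgroups then contain one copy of a universal acyclic group, and this copy lifts back along the chain.

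\subsection*{Organization}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:slices} treats slices, insertions and twists of general arrangements, and Section~\ref{sec:mono} computes the effect of three twists of a monomial arrangement. Section~\ref{sec:hyp} constructs the homomorphism that detects the universal subgroup. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:q} lists some questions.

\section{Braids, factorizations, and arrangement groups}\label{sec:prelim}

We recall what is needed about braids, Hurwitz curves and arrangement groups, with the conventions of \cite{Kul,Suc}. We then record the lifting lemma on which the proof rests.

\subsection{Braids}\label{subsec:braids}
We write $g^h=h^{-1}gh$. For an automorphism $\alpha$ of a group $\Gamma$, the elements $g^{-1}\alpha(g)$ generate a normal subgroup, denoted $[\Gamma,\alpha]$. An element normalizing $\Gamma$ is regarded as an automorphism.

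The braid group $B_m$ acts on the free group $F_m=\la x_1,\dots,x_m\ra$. The generator $\sigma_i$ sends $x_i$ to $x_ix_{i+1}x_i^{-1}$ and $x_{i+1}$ to $x_i$, and fixes the other $x_j$. We regard an $m$-tuple in a group $\Gamma$ as a homomorphism $b\colon F_m\to\Gamma$. The tuples $b\gamma$, with $\gamma\in B_m$, are those obtained from $b$ by \emph{Hurwitz moves} $(g,h)\mapsto(h,g^h)$ and their inverses. A pair $(g,h)$ is fixed by $\sigma_1^3$ exactly when $ghg=hgh$.

The pure braid group $P_m$ is generated by
\[
A_{ij}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i^2\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1},\qquad i<j .
\]
The braids on consecutive strands $p,\dots,q$ commute with $A_{ij}$ if $i,j\notin[p,q]$, and with $A_{pj}\cdots A_{qj}$ if $j>q$. Let $\Pi_i\triangleleft P_m$ be the kernel of forgetting the $i$-th strand. It is generated by the standard generators having $i$ as an index, and
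\begin{equation}\label{eq:push}
[\Pi_i,\Pi_j]\subseteq\Pi_i\cap\Pi_j=\nc{A_{ij}} .
\end{equation}

\subsection{Linear factorizations}\label{subsec:fact}
A \emph{linear factorization} of degree $m$ is a sequence $s$ of elements $h\Delta_k^2h^{-1}\in B_m$, with varying $h$ and $k\ge2$, whose product is the full twist $\Delta_m^2$. Let $N(s)\triangleleft F_m$ be the product of the subgroups $[F_m,u]$ over the factors $u$, and put $G(s)=F_m/N(s)$. If $\lambda(\gamma)s$ denotes the result of conjugating all factors by $\gamma$, then $N(\lambda(\gamma)s)=\gamma(N(s))$.

Every linear factorization is the braid monodromy of a Hurwitz curve $\cL$ \cite[Thm.~5.3]{Kul}, with an ordinary $k$-fold point for each factor $h\Delta_k^2h^{-1}$. By the Zariski--van Kampen theorem \cite[\S6]{Kul}, its affine group is $G(s)$, the element $l_m=x_1\cdots x_m$ is central in $G(s)$, and
\begin{equation}\label{eq:zvk}
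\pi_1(\CP^2\setminus\cL)\cong G(s)/\la l_m\ra .
\end{equation}
The factors are pure braids, so the components of $\cL$ are $m$ smooth sections of the line bundle $\CP^2\setminus\{\mathrm{pt}\}\to\CP^1$. Any two of them meet once, transversally and positively. Scaling the fibers by a small constant makes these sections $C^1$-close to a complex line, hence symplectic. So we may take $\cL$ to be a symplectic line arrangement.

\subsection{Standard tuples}\label{subsec:tuples}
Let $\A$ be an arrangement of $m$ linear hyperplanes in a complex vector space $V$, with complement $M$ and group $\Lambda=\pi_1(M)$. Take an affine line meeting the hyperplanes in $m$ distinct points. The image in $\Lambda$ of a geometric basis of the punctured line is a \emph{standard tuple}. It generates $\Lambda$, by the Zariski--Lefschetz theorem \cite{HL}, and its product is central.

The standard tuples form a single $B_m$-orbit. Indeed, the lines in question form a connected family. A change of connecting path conjugates the tuple, and for a generating tuple with central product this can be achieved by Hurwitz moves. The braid monodromy of a generic plane section \cite{CS} therefore shows that every standard tuple $b$ satisfies
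\begin{equation}\label{eq:kerb}
\ker b=N(t)\quad\text{for some linear factorization } t .
\end{equation}

A subspace $V'\subseteq V$ is a \emph{slice} for $\A$ if the members of $\A$ cut it in distinct hyperplanes. In that case $\Lambda'=\pi_1(M\cap V')$ maps onto $\Lambda$, and standard tuples go to standard tuples.

For $a\in V$, let $\A_a$ be the set of hyperplanes containing $a$. The \emph{local group} $\Lambda_a\le\Lambda$, defined up to conjugacy, is the fundamental group of the part of $M$ in a small ball about $a$. Deleting the other hyperplanes maps it isomorphically onto the group of $\A_a$. Hence $\Lambda=N_a\rtimes\Lambda_a$, where $N_a$ is the normal closure of the meridians of the hyperplanes not containing $a$.

\subsection{Lifting superperfect groups}
A group $U$ is \emph{superperfect} if $H_1(U;\Z)=H_2(U;\Z)=0$. Every central extension of such a group splits.

\begin{lemma}\label{lem:lift}
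Let $\Gamma_0\to\Gamma_1\to\dots\to\Gamma_r$ be epimorphisms. Suppose that the kernel of $\Gamma_{i-1}\to\Gamma_i$ centralizes a normal subgroup $W_i\triangleleft\Gamma_{i-1}$, for each $i$. If a superperfect subgroup $U\le\Gamma_r$ lies in the image of every $W_i$, then the inclusion of $U$ lifts to $\Gamma_0$.
\end{lemma}

\begin{proof}
Let $W$ be the intersection of the preimages of the $W_i$ in $\Gamma_0$. It contains the iterated commutator of these preimages. As $U$ is perfect, the image of $W$ in $\Gamma_r$ contains $U$. The image of $W$ in $\Gamma_{i-1}$ lies in $W_i$, so it is a central extension of the image of $W$ in $\Gamma_i$. Lift $U$ one step at a time.
\end{proof}

\section{Slices, insertions, and twists}\label{sec:slices}

In this section $\A$ is any arrangement as in \S\ref{subsec:tuples}. We first compare its group with that of a slice through a prescribed point. We then describe the relations created by inserting an arrangement at such a point.

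\subsection{Projection from a point}
For $a\ne0$, let $\cD_a$ consist of the members of $\A_a$ and the hyperplanes $(H\cap H')+\C a$, where $H,H'\in\A\setminus\A_a$ are distinct.

\begin{lemma}\label{lem:proj}
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{p1} A geometric basis of a generic line parallel to $a$ generates $N_a$. A standard tuple of $\Lambda_a$, followed by such a basis, is a standard tuple of $\Lambda$.
\item\label{p2} Let $V'\ni a$ be a slice for $\cD_a$. Then $V'$ is a slice for $\A$, and the kernel of $\Lambda'\to\Lambda$ centralizes the subgroup $N'_a\triangleleft\Lambda'$.
\end{enumerate}
\end{lemma}

In \ref{p1}, the base point lies far out on the line in the direction of $a$. After rescaling, it lies in the ball about $a$.

\begin{proof}
Project along $\C a$. Over the complement of the hyperplanes of $\cD_a$ in $V/\C a$, the space $M$ is a bundle of punctured lines. It has a section obtained by going far out in the direction of $a$. So the total space has group $F\rtimes T$, where $F$ and $T$ are the groups of the fiber and the base.

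The section extends across the hyperplanes of $\cD_a\setminus\A_a$, so their meridians can be taken in $T$. Let $R\triangleleft T$ be the normal closure of these meridians. Filling in the hyperplanes gives
\[
\Lambda=\bigl(F/[F,R]\bigr)\rtimes(T/R),\qquad N_a=F/[F,R];
\]
compare \cite[Lem.~4.1]{KS}. This proves the first assertion of \ref{p1}.

For the second, consider the line $t\mapsto a+\varepsilon u+tv$, with $u,v$ generic and $0<\varepsilon\ll\delta\ll1$. The disk $|t|\le\delta$ meets exactly the members of $\A_a$ and carries a standard tuple of $\Lambda_a$. Outside the disk, let $\varepsilon\to0$, cut along a ray to infinity, and multiply by $\delta/t$. These are homotopies in $M$. They carry the remaining members of a geometric basis to a geometric basis of the line $\delta v+\C a$. Any other choices of the two parts differ from these by Hurwitz moves.

For \ref{p2}, suppose that two members of $\A\setminus\A_a$ have the same trace on $V'$. Then the corresponding member of $\cD_a$ contains $V'$, which is excluded. It follows that $V'$ is a slice for $\A$. The computation above applies to $V'$ with the same fiber, and gives $N'_a=F/[F,R']$. Since $V'$ is a slice for $\cD_a$, the map $T'\to T$ is onto and carries $R'$ onto $R$. Thus $N'_a\to N_a$ is an isomorphism. The normal subgroups $N'_a$ and $\ker(\Lambda'\to\Lambda)$ therefore intersect trivially, and so they commute.
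\end{proof}

\subsection{Insertions}
Call a normal subgroup $B\triangleleft\Lambda$ \emph{admissible} if $B=b(N(t))$ for a standard tuple $b$ and a linear factorization $t$ of degree $m$. After conjugating $t$, we may use any standard tuple for $b$.

\begin{lemma}\label{lem:insert}
Let $V'$ be a slice of dimension $3$. Let $a_1,\dots,a_r\in V'$ represent distinct multiple points of the line arrangement in $\mathbb P(V')$, and let $B^{(i)}\triangleleft\Lambda_{a_i}$ be admissible for $\A_{a_i}$. Then $B=\nc{B^{(1)},\dots,B^{(r)}}$ is admissible for $\A$. Moreover, there are a linear factorization $s$ and a normal subgroup $B'\triangleleft\Lambda'$, mapping onto $B$, such that $G(s)\cong\Lambda'/B'$.
\end{lemma}

\begin{proof}
Take the braid monodromy factorization of the line arrangement in $\mathbb P(V')$, for a generic pencil and a generic line at infinity. It presents $\Lambda'$ on a standard tuple $b'$. Let $h\Delta_k^2h^{-1}$ be the factor at $a_i$. The elements $b'h(x_1),\dots,b'h(x_k)$ are a geometric basis of a small transverse disk near $a_i$, so their images in $\Lambda$ form a standard tuple $b^{(i)}$ of $\Lambda_{a_i}$.

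Write $B^{(i)}=b^{(i)}(N(t_i))$, and replace the factor by the sequence $\lambda(h)t_i$, which has the same product. Doing this for every $i$ gives a linear factorization $s$. The relations of an old factor follow from those of its replacement. Hence $G(s)=\Lambda'/B'$, where $B'=b'(N(s))$ is the normal closure of the subgroups $b'h(N(t_i))$. Its image in $\Lambda$ is $B$.
\end{proof}

\subsection{Twists}
A \emph{twist} of $\Lambda$ is a pair $(b,\gamma)$, where $b$ is a standard tuple and $\gamma\in B_m$. By \eqref{eq:kerb}, the subgroup
\[
B(b,\gamma)=b\gamma(\ker b)=b\bigl(N(\lambda(\gamma)t)\bigr)
\]
is admissible. Modulo $B(b,\gamma)$, the tuple $b\gamma$ satisfies every relation satisfied by $b$. We say that a homomorphism $\Psi$ defined on $\Lambda$ \emph{ignores} the twist if $\Psi b\gamma=\Psi b$. It then kills $B(b,\gamma)$.

\begin{lemma}\label{lem:twist}
Let $b$ be a standard tuple as in Lemma~\textup{\ref{lem:proj}\ref{p1}}, let $k=|\A_a|$, and let $\gamma\in B_k\subset B_m$. Then $b([F_k,\gamma])$ centralizes $N_a$ modulo $B(b,\gamma)$.
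\end{lemma}

\begin{proof}
Let $g\in F_k$ and $j>k$. As $N_a$ is normal, $b(gx_jg^{-1})=b(w)$ for a word $w$ in $x_{k+1},\dots,x_m$. The braid $\gamma$ fixes $x_j$ and $w$. Hence $b(\gamma(g)x_j\gamma(g)^{-1})\equiv b(w)$ modulo $B(b,\gamma)$. So $b(g)$ and $b(\gamma(g))$ act in the same way on the generators $b(x_j)$ of $N_a$.
\end{proof}

\section{Three twists of a monomial arrangement}\label{sec:mono}

We now specialize to monomial arrangements. The first twist reduces their group to a pure braid group, the second makes strands interchangeable, and the third installs prescribed relations.

\subsection{The monomial groups}\label{subsec:mono}
Fix $n\ge3$. Let $\A^{(k)}$ be the arrangement of the hyperplanes $z_i=\xi z_j$ in $\C^k$, where $i<j$ and $\xi^n=1$, and let $\Phi_k$ be its group. The map $(z_i)\mapsto(z_i^n)$ induces an epimorphism $\theta\colon\Phi_k\to P_k$.

Off the coordinate hyperplanes, this map is a $(\Z/n)^k$-covering of the configuration space of $\C^*$. The group of that space is the pure braid group on strands $0,\dots,k$. Let $\widehat P_k$ be its quotient by the normal closure of $A_{01}^n,\dots,A_{0k}^n$. Filling in the coordinate hyperplanes gives
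\[
\Phi_k=\ker\bigl(\widehat P_k\to(\Z/n)^k\bigr),
\]
where the map records linking numbers with strand $0$. In these terms, $\theta$ forgets strand $0$. The local group at a generic point of $\{z_i=0: i\in I\}$ is a copy of $\Phi_{|I|}$, and $\theta$ maps it onto a copy of $P_{|I|}$ on the strands in $I$.

We apply Lemma~\ref{lem:proj}\ref{p1} to $\Phi_3$ and the point $(0,0,1)$, whose local group is $\Phi_2$. This gives a standard tuple
\begin{equation}\label{eq:fermat}
b=(X_1,\dots,X_n,\,Y_1,Z_1,\dots,Y_n,Z_n).
\end{equation}
Here $(X_1,\dots,X_n)$ is a standard tuple of $\Phi_2$ with $X_1=A_{12}$, and
\[
Y_j=A_{03}^{\,j}A_{13}A_{03}^{-j},\qquad Z_j=A_{03}^{\,j}A_{23}A_{03}^{-j}.
\]
The $Y_j,Z_j$ are meridians of the $2n$ punctures of the $z_3$-line, and their product is the boundary loop $(A_{03}A_{13}A_{23})^n$, so they do form a geometric basis. The images of $X_j,Y_j,Z_j$ under $\theta$ are $A_{12},A_{13},A_{23}$. Since $A_{03}$ commutes with $A_{12}$, and $A_{12}A_{13}A_{23}$ is central in $P_3$,
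\begin{equation}\label{eq:triple}
X_1Y_jZ_j\ \text{ commutes with }Y_j\text{ and }Z_j .
\end{equation}

From now on $\A=\A^{(7)}$ and $\Lambda=\Phi_7$.

\subsection{Forgetting the strand $0$}

\begin{proposition}\label{prop:collapse}
There are a twist $(b,\gamma)$ of the local group along $\{z_1=z_2=z_3=0\}$, ignored by $\theta$, and normal subgroups $D,W\triangleleft\Lambda$, such that $\theta(D)=1$, $\theta(W)=\Pi_3$, and
\[
[D,W]\subseteq\nc{B(b,\gamma)},\qquad \bigl[\ker\theta,\nc{A_{12}}\bigr]\subseteq D .
\]
\end{proposition}

\begin{proof}
Take $b$ as in \eqref{eq:fermat} and $\gamma=\sigma_1\cdots\sigma_{n-1}$. All the $\theta(X_j)$ are equal, so $\theta$ ignores this twist. The relations $x_j=\gamma(x_j)$ say that $x_1=\dots=x_n$. Hence
\[
D_0:=b([F_n,\gamma])=\Phi_2\cap\ker\theta .
\]
Let $D$ be the normal closure of $D_0$ in $\Lambda$. Let $\widehat\Pi_3\triangleleft\widehat P_7$ be the image of the kernel of forgetting strand $3$, and put $W=\Lambda\cap\widehat\Pi_3$. Then $\theta(D)=1$ and $\theta(W)=\Pi_3$.

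For $j\ge3$, the element $t_j=A_{0j}A_{1j}A_{2j}$ commutes with $\widehat P_2$. The subgroup $K=\Lambda\cap\la A_{03},A_{13},A_{23}\ra$ is generated by the $Y_j,Z_j$. Consider the subgroup of $W$ generated by $K$ and the elements $t_3^iA_{3j}t_3^{-i}$, for $i\in\Z$ and $j>3$. It is normalized by $t_3$, contains $t_3^n$, and together with $t_3$ generates $\widehat\Pi_3$. So it equals $W$. Now $D_0$ commutes with the elements $t_3^iA_{3j}t_3^{-i}$, and by Lemma~\ref{lem:twist} it centralizes $K$ modulo $B(b,\gamma)$. This proves the first inclusion.

The group $\widehat P_7$ is generated by $\Lambda$, $\widehat P_2$ and $t_3,\dots,t_7$. Since $\widehat P_2$ and the $t_j$ normalize $D_0$, the subgroup $D$ is normal in $\widehat P_7$. The commutators of $A_{12}$ with $A_{01}$ and $A_{02}$ lie in $D_0$, and $A_{12}$ commutes with $A_{0j}$ for $j\ge3$. Thus, modulo $D$, the element $A_{12}$ centralizes $\la A_{01},\dots,A_{07}\ra$. This normal subgroup contains $\ker\theta$, which gives the second inclusion.
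\end{proof}

\subsection{Interchanging strands}

\begin{proposition}\label{prop:link}
Let $i,j,k,l$ be distinct. Let $a\in(\C^*)^7$ be a point at which the only coincidences among the $n$-th powers of the coordinates are $z_i^n=z_j^n=z_k^n=z_l^n$. There are a twist $(b,\gamma)$ of $\Lambda_a$, a normal subgroup $E\triangleleft P_7$, and half-twists $\tau,\tau'\in B_7$ with permutations $(i\,j)$ and $(j\,k)$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{l1} $[E,\Pi_l]\subseteq\theta\nc{B(b,\gamma)}$.
\item\label{l2} Modulo $E$, the subgroup $[P_7,\tau^3]$ centralizes $\Pi_k$, and $[P_7,\tau'^3]$ centralizes $\Pi_i$.
\item\label{l3} If a homomorphism $\psi$ on $P_7$ kills $[P_7,\tau^3]$ and $[P_7,\tau'^3]$, then it kills $E$, and $\psi\theta$ ignores the twist.
\end{enumerate}
\end{proposition}

\begin{proof}
Near $a$, the power map is an isomorphism from $\A$ to the braid arrangement. After relabeling, which amounts to a conjugation in $B_7$, we may assume that $(i,j,k,l)=(1,2,3,4)$ and that $\theta$ identifies $\Lambda_a$ with the standard $P_4\subset P_7$. By Lemma~\ref{lem:proj}\ref{p1}, applied twice,
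\[
b=(A_{12},A_{13},A_{23},A_{14},A_{24},A_{34})
\]
is a standard tuple. Put $\gamma=\sigma_1^3\sigma_2^3\in B_3\subset B_6$, and let $E$ be the normal closure of $b([F_3,\gamma])$ in $P_7$.

The relation $x_1=\gamma(x_1)=\sigma_1^3(x_1)$ is the braid relation between $x_1$ and $x_2$. Given this, the remaining relations reduce to the braid relation between $x_2$ and $x_3$. So $E$ is normally generated by the relations
\begin{equation}\label{eq:braidrel}
A_{12}A_{13}A_{12}=A_{13}A_{12}A_{13},\qquad A_{13}A_{23}A_{13}=A_{23}A_{13}A_{23}.
\end{equation}
By Lemma~\ref{lem:twist}, $b([F_3,\gamma])$ commutes with $A_{14},A_{24},A_{34}$ modulo $B(b,\gamma)$. It lies in $P_3$, so it also commutes with $A_{45},A_{46},A_{47}$. This proves \ref{l1}.

Let $\tau=\sigma_1$ and $\tau'=\sigma_2$ in $B_7$. Conjugation $g\mapsto g^\tau$ sends $A_{23}$ to $A_{13}$ and fixes $A_{13}A_{23}$. So it acts on the pair $(A_{13},A_{23})$ as a Hurwitz move, and it fixes the other generators of $\Pi_3$. In the same way, conjugation by $\tau'$ acts on $(A_{12},A_{13})$ as a Hurwitz move and fixes the other generators of $\Pi_1$.

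By \eqref{eq:braidrel}, the automorphism $\alpha(g)=g^{\tau^3}$ is therefore congruent to the identity on $\Pi_3$, modulo $E$. For $g\in P_7$ and $h\in\Pi_3$ we get
\[
\alpha(g)\,h\,\alpha(g)^{-1}\equiv\alpha(ghg^{-1})\equiv ghg^{-1}\pmod E .
\]
The same argument applies to $\tau'$ and $\Pi_1$, proving \ref{l2}.

Finally, a homomorphism $\psi$ as in \ref{l3} is unchanged by conjugation by $\tau^3$ and $\tau'^3$. So the relations \eqref{eq:braidrel} hold in its image, and both assertions follow.
\end{proof}

\subsection{Installing relations}
The next proof uses a standard device from the theory of Hurwitz spaces, the conjugation of a block with central product; compare \cite[Appendix]{FV}.

\begin{proposition}\label{prop:rel}
Let $w_2,\dots,w_n\in P_3$. There is a twist $(b,\gamma)$ of $\Phi_3$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{r1} In $P_3/\theta(B(b,\gamma))$, each $w_j$ commutes with $A_{12}$ modulo the center.
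\item\label{r2} If a homomorphism $\psi$ on $P_3$ kills all the $w_j$, then $\psi\theta$ ignores the twist.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $b$ as in \eqref{eq:fermat}. Write $x,y,z$ for $A_{12},A_{13},A_{23}$, and put $c=xyz$ and $w_1=1$. Then $\theta b=(x,\dots,x,y,z,\dots,y,z)$. We define $\gamma$ by three sequences of Hurwitz moves on this tuple.

First, for $j=n,\dots,2$, move the $j$-th entry to the right across $j-1$ pairs $(y,z)$, leaving those pairs unchanged. As $x$ commutes with $yz$, the result consists of $n$ blocks $(x,y,z)$.

Second, conjugate the $j$-th block by $w_j$, for each $j\ge2$. This is possible because a block has central product. It can therefore pass an entry $g$ in two ways: with no change at all, or with $g$ unchanged and the block conjugated by $g^{\pm1}$. The entries of the first block generate $P_3$, so every conjugation is obtained.

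Third, apply the inverse of the first sequence of moves. The final tuple $\theta b\gamma$ has first entry $x$, and its last $2n$ entries are the pairs $(y^{w_j},z^{w_j})$.

If $\psi$ kills the $w_j$, then the second step does not change the image of the tuple under $\psi$, which proves \ref{r2}. By \eqref{eq:triple}, modulo $\theta(B(b,\gamma))$ the element
\[
x\,y^{w_j}z^{w_j}=x\,(x^{w_j})^{-1}c
\]
commutes with $y^{w_j}$ and $z^{w_j}$. These two elements and $c$ generate $P_3$, which proves \ref{r1}.
\end{proof}

\section{A quotient of a Deligne--Mostow group}\label{sec:hyp}

Here we construct a homomorphism that ignores all the twists and detects a universal subgroup. By a theorem of Bridson \cite[Thm.~A]{Bri}, there is a finitely presented acyclic group $U$ that has no proper subgroup of finite index and contains every finitely presented group. We fix such a group; in particular, it is superperfect. Let $P_{567}\le P_7$ be the pure braid group on the last three strands.

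\begin{proposition}\label{prop:detect}
There is a homomorphism $\psi$ on $P_7$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{d1} $\psi$ kills $[P_7,\tau^3]$ for every half-twist $\tau$ exchanging two of the first five strands.
\item\label{d2} $\psi(P_{567})$ contains a copy of $U$.
\end{enumerate}
\end{proposition}

\subsection{The monodromy representation}\label{subsec:DM}
Give the seven strands the weights
\[
\mu=\bigl(\tfrac16,\tfrac16,\tfrac16,\tfrac16,\tfrac16,\tfrac12,\tfrac23\bigr),\qquad \textstyle\sum\mu_i=2 .
\]
We use the following facts from the theory of hypergeometric monodromy \cite[\S\S2, 9, 12]{DM}, \cite{Mos}. Consider the rank one local system on the seven-punctured sphere with local monodromies $e^{2\pi\sqrt{-1}\mu_i}$. Its first homology carries a Hermitian intersection form of signature $(1,4)$. The braids that preserve the weights act on it, which gives a representation $\rho$ in $\operatorname{PU}(1,4)$, acting on the complex hyperbolic $4$-ball.
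\begin{enumerate}[label=(\alph*)]
\item The group $\Sigma=\rho(P_7)$ is discrete, since the action preserves a lattice over the Eisenstein integers.
\item A half-twist exchanging two points of weight $\frac16$ acts as a complex reflection with eigenvalue $-e^{\pm\pi\sqrt{-1}/3}$. It therefore has order $3$.
\item The homology of a disk around the last three points is that of the four-point system with weights $(\frac16,\frac12,\frac23,\frac23)$. It is a subspace of signature $(1,1)$, and defines a complex geodesic $\bD$ invariant under $P_{567}$. The action on $\bD$ is by the Schwarz triangle group with angles $\pi|1-\mu_i-\mu_j|$, for $5\le i<j\le7$. These angles are $\pi/3,\pi/6,\pi/6$, so the action is cocompact.
\end{enumerate}

\subsection{Dehn filling}
We use two theorems of Dahmani, Guirardel and Osin \cite[Thms.~2.7, 2.27]{DGO}, in the following combined form. Let $\Sigma$ act by isometries on a hyperbolic space, and let a subgroup $S$ act properly, with a quasiconvex orbit $So$. Suppose that $S$ is \emph{geometrically separated}: for each $\varepsilon>0$, the part of $So$ within distance $\varepsilon$ of $gSo$ has diameter bounded independently of $g\in\Sigma\setminus S$. Then there is a finite set $\mathcal F\subset S\setminus\{1\}$ such that $S/N\to\Sigma/\nc N$ is injective for every $N\triangleleft S$ disjoint from $\mathcal F$.

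We also use Olshanskii's theorem \cite{Ols}: every countable group embeds in a quotient of any given non-elementary hyperbolic group.

\begin{proof}[Proof of Proposition~\ref{prop:detect}]
Let $S$ be the stabilizer of $\bD$ in $\Sigma=\rho(P_7)$. It acts properly and cocompactly on $\bD$. So it is a non-elementary hyperbolic group, with quasiconvex orbits, in which $\rho(P_{567})$ has finite index. Being finitely generated and linear, it is residually finite and virtually torsion-free.

For $f\in\Sigma\setminus S$, the group $S\cap fSf^{-1}$ is finite. Otherwise it would contain an element of infinite order. This element would be loxodromic, with its axis in both $\bD$ and $f\bD$. But distinct complex geodesics share at most one point.

Fix $o\in\bD$ and $\varepsilon>0$, and let $\Omega$ be the finite set of elements of $\Sigma$ moving $o$ by at most $\varepsilon$. Let $g\notin S$. If $s\in S$ and $so$ is within $\varepsilon$ of $gSo$, then $s^{-1}gs'=f$ for some $s'\in S$ and $f\in\Omega\setminus S$. For fixed $f$, such elements $s$ lie in one coset of $S\cap fSf^{-1}$. So the part of $So$ within $\varepsilon$ of $gSo$ is finite. It is empty unless $g\in S\Omega S$, and its diameter depends only on $SgS$. Hence $S$ is geometrically separated. Let $\mathcal F$ be the resulting finite set.

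Choose $N_0\triangleleft S$ of finite index, contained in $\rho(P_{567})$ and disjoint from $\mathcal F$. Choose $N_1\triangleleft S$ with $U\le S/N_1$, and put $N=N_0\cap N_1$. Since $U$ has no proper subgroup of finite index,
\[
U\le N_0N_1/N_1\cong N_0/N\le\rho(P_{567})/N .
\]
Let $\psi$ be the composite $P_7\to\Sigma\to\Sigma/\nc N$. Then \ref{d2} holds because $S/N$ injects, and \ref{d1} follows from (b).
\end{proof}

\section{The universal arrangement}\label{sec:proof}

This section proves Theorem~\ref{thm:main}. We choose the relations, assemble four twists into one linear factorization, and lift $U$ to its group. Finally we remove the points of multiplicity greater than three. Let $\psi$ be as in Proposition~\ref{prop:detect}.

\subsection{The relations}\label{subsec:words}
Write $U=\la u_1,\dots,u_p\mid r_1,\dots,r_q\ra\le\psi(P_{567})$. As $U$ is perfect, we can choose $g_1,\dots,g_p$ in the commutator subgroup of $P_{567}$ with $\psi(g_i)=u_i$. This subgroup lies in the normal closure of $A_{56}$ in $P_{567}$. So there is a finite set $\mathcal H\subset P_{567}$ such that each $g_i$ is a product of elements $hA_{56}^{\pm1}h^{-1}$ with $h\in\mathcal H$.

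Let $w_2,\dots,w_n$ be a list of the elements
\[
h^{-1}\,r_j(g_1,\dots,g_p)\,h,\qquad h\in\mathcal H,\quad 1\le j\le q,
\]
with repetitions if needed to make $n\ge3$. All of them are killed by $\psi$. This fixes $n$, and hence the arrangement $\A=\A^{(7)}$ of $21n$ hyperplanes. Put $\Psi=\psi\theta$.

\subsection{A slice through two points}\label{subsec:two}
Choose generic vectors
\[
a_1\in\{z_1=\dots=z_5=0\},\qquad a_2\in Y=\{z_5=z_6=z_7=0\},\qquad a_3\in\C^7 .
\]
Then $\A_{a_1}$ is the monomial arrangement in $z_1,\dots,z_5$, and $\A_{a_2}$ is the one in $z_5,z_6,z_7$. Put
\[
V'=\la a_1,a_2,a_3\ra\ \subset\ V''=Y+\la a_1,a_3\ra\ \subset\ \C^7 ,
\]
and let $\Lambda'$ and $\Lambda''$ be the groups of $M\cap V'$ and $M\cap V''$.

For fixed $a_2$, the space $V''$ is a generic member of the projective plane of hyperplanes containing $Y$. It therefore lies in no pencil spanned by two members of $\cD_{a_2}$. That is, $V''$ is a slice for $\cD_{a_2}$.

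For fixed $V''$ and $a_1$, we can still vary $a_2$ in $Y$ and translate $a_3$ by $Y$. So $V'$ is a generic $3$-dimensional subspace of $V''$ containing $a_1$. It is therefore a slice for the set $\cD_{a_1}$ formed from the arrangement induced on $V''$.

Both conditions thus hold for generic $(a_1,a_2,a_3)$. By Lemma~\ref{lem:proj}\ref{p2}, $V'$ is a slice for $\A$, and
\begin{equation}\label{eq:two}
\bigl[\ker(\Lambda'\to\Lambda''),\,N'_{a_1}\bigr]=1,\qquad
\bigl[\ker(\Lambda''\to\Lambda),\,N''_{a_2}\bigr]=1 .
\end{equation}

\subsection{The insertions}\label{subsec:ins}
At $a_2$ we use the twist of Proposition~\ref{prop:rel}, on the strands $5,6,7$, for the elements $w_2,\dots,w_n$. It gives an admissible subgroup $B^{(2)}\triangleleft\Lambda_{a_2}$.

At $a_1$ we combine three twists. Let $\zeta$ be a primitive $n$-th root of unity and $u,v,w$ generic numbers. Consider the following points of $\C^5$:
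\[
p_1=(0,0,0,1,w),\qquad p_2=(1,v,1,1,1),\qquad p_3=(u,1,1,\zeta,\zeta^2).
\]
We claim that they span a slice for $\A^{(5)}$. No hyperplane contains both $p_2$ and $p_3$. At $p_1$, the forms
\[
z_i-\xi z_j,\qquad z_4-\xi z_i,\qquad z_5-\xi z_i,\qquad z_5-\xi z_4\qquad(i,j\le3)
\]
take the values $0$, $1$, $w$ and $w-\xi$. As $w$ is generic, two forms with different values at $p_1$ are not proportional on the span. Two forms with value $0$ are not proportional, since $(1,v,1)$ and $(u,1,1)$ span a generic plane in $\C^3$. Two forms with value $1$, or two with value $w$, are not proportional, since the pairs $\xi(1,u)$, $\xi(v,1)$, $\xi(1,1)$ are all distinct. This proves the claim.

The local group of $\Lambda_{a_1}\cong\Phi_5$ at $p_i$ is the local group of $\Lambda$ at $a_1+\varepsilon(p_i,0,0)$, for small $\varepsilon$. We use:
\begin{itemize}
\item at $p_1$, the twist of Proposition~\ref{prop:collapse};
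\item at $p_2$, the twist of Proposition~\ref{prop:link} with $(i,j,k,l)=(1,3,5,4)$;
\item at $p_3$, the twist of Proposition~\ref{prop:link} with $(i,j,k,l)=(2,4,5,3)$.
\end{itemize}
By Lemma~\ref{lem:insert}, they normally generate an admissible subgroup $B^{(1)}\triangleleft\Lambda_{a_1}$.

Now apply Lemma~\ref{lem:insert} to $V'$, $a_1$ and $a_2$. We obtain a linear factorization $s$ of degree $21n$ with $G(s)=\Lambda'/B'$, where $B'$ maps onto $B=\nc{B^{(1)},B^{(2)}}$. The homomorphism $\Psi$ ignores all four twists, so it is defined on $\Lambda/B$, and hence on $G(s)$.

\subsection{The chain of quotients}
Let $B''$ be the image of $B'$ in $\Lambda''$, and let $D$ and $W$ be as in Proposition~\ref{prop:collapse}. Consider the epimorphisms
\begin{equation}\label{eq:chain}
G(s)=\Lambda'/B'\to\Lambda''/B''\to\Lambda/B\to\Lambda/BD\to P_7/\theta(B)\to\dots\to Q .
\end{equation}
The dots stand for six steps. In these we divide successively by the subgroups $E$, $[P_7,\tau^3]$ and $[P_7,\tau'^3]$ of Proposition~\ref{prop:link}, first for $p_2$ and then for $p_3$. By Propositions~\ref{prop:link}\ref{l3} and~\ref{prop:detect}\ref{d1}, $\psi$ is defined on $Q$.

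The kernel of each arrow centralizes a normal subgroup. For the first two arrows these are the images of $N'_{a_1}$ and $N''_{a_2}$, by \eqref{eq:two}. For the next two they are the images of $W$ and $\nc{A_{12}}$, by Proposition~\ref{prop:collapse}. For each of the last six it is the image of some $\Pi_i$ with $i\le5$, by Proposition~\ref{prop:link}\ref{l1} and~\ref{l2}.

No hyperplane of $\A$ involving $z_6$ contains $a_1$, and none involving $z_1$ contains $a_2$. So the images of $N'_{a_1}$ and $N''_{a_2}$ in $P_7$ contain $\Pi_6$ and $\Pi_1$, respectively. Also $\theta(W)=\Pi_3$. By Lemma~\ref{lem:lift}, a superperfect subgroup of $Q$ therefore lifts to $G(s)$ as soon as it lies in the images of
\begin{equation}\label{eq:list}
\Pi_1,\ \dots,\ \Pi_6\quad\text{and}\quad\nc{A_{12}} .
\end{equation}

\begin{lemma}\label{lem:inQ}
There is a subgroup $U_0\le Q$ that $\psi$ maps isomorphically onto $U$ and that lies in the image of every subgroup in \eqref{eq:list}.
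\end{lemma}

\begin{proof}
Let $\widetilde U\le Q$ be generated by the images of $g_1,\dots,g_p$. The kernel of $\psi\colon\widetilde U\to U$ is normally generated by the elements $r_j(g_1,\dots,g_p)$. By Proposition~\ref{prop:rel}\ref{r1} and the choice of the $w_j$, each of them commutes with all $hA_{56}h^{-1}$, $h\in\mathcal H$, modulo the center of the image of $P_{567}$. Hence it commutes with all the $g_i$ modulo that center. So the kernel lies in the second center of $\widetilde U$, and $\widetilde U\to U$ is a composite of two central extensions. It therefore splits. Let $U_0$ be the image of a splitting.

The $g_i$ lie in $\nc{A_{56}}$, so $U_0$ lies in the images of $\Pi_5$ and $\Pi_6$. If $\tau$ is a half-twist exchanging strands $i$ and $j$, then conjugation by $\tau^3$ carries $\Pi_i$ to $\Pi_j$. These two subgroups thus have the same image modulo $[P_7,\tau^3]$. Our four half-twists have permutations $(1\,3)$, $(3\,5)$, $(2\,4)$ and $(4\,5)$. So $\Pi_1,\dots,\Pi_5$ all have the same image in $Q$, and this image contains $U_0$. Finally, $U_0=[U_0,U_0]$ lies in the image of $[\Pi_1,\Pi_2]$, hence in that of $\nc{A_{12}}$, by \eqref{eq:push}.
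\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:inQ} and the preceding discussion, there is a homomorphism $\iota\colon U\to G(s)$ such that $\Psi\iota$ is injective. So $U$ embeds in every quotient of $G(s)$ on which $\Psi$ is still defined. We use this freedom to lower the multiplicities.

For every factor $h\Delta_k^2h^{-1}$ of $s$, the image of $(h(x_1),\dots,h(x_k))$ under $\Psi$ is the image of a standard tuple of some local group $\Lambda_a$. This holds for the factors of a slice, by the proof of Lemma~\ref{lem:insert}. It holds for the factors coming from a twist, because $\Psi$ ignores the twist. Replace each factor by the factorization \eqref{eq:kerb} of a generic plane section of $\A_a$, conjugated by $h$. The group is replaced by a quotient on which $\Psi$ is defined.

The factors now correspond to intersections of codimension two in $\A$. Such an intersection lies on two or three hyperplanes, or else has the form $\{z_i=z_j=0\}$ and lies on $n$. In the last case $\theta$ maps the local group onto a cyclic group. We may then replace the factor by that of $n$ lines in general position, which only makes the local meridians commute. The result is a linear factorization $s'$ whose factors are conjugates of $\Delta_2^2$ and $\Delta_3^2$, with $U\le G(s')$.

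By \S\ref{subsec:fact}, $s'$ defines a Hurwitz curve $\cL$ that is a symplectic arrangement of $m=21n$ lines, with only double and triple points and with affine group $G(s')$. The central element $l_m$ has infinite order in $H_1(G(s');\Z)=\Z^m$. So the perfect subgroup $U$ meets $\la l_m\ra$ trivially, and embeds in $\pi_1(\CP^2\setminus\cL)$ by \eqref{eq:zvk}. As $U$ has no proper subgroup of finite index, it lies in every subgroup of finite index of either group. Since $U$ contains every finitely presented group, the theorem follows.\qed

\section{Questions}\label{sec:q}

Three problems are left open by the construction.

\begin{question}
Does Theorem~\ref{thm:main} hold for complex line arrangements? Can the group of a complex arrangement contain a non-trivial finitely generated perfect subgroup? Lemma~\ref{lem:proj} is a statement about complex arrangements, but we know of no complex counterpart to the twisted insertions.
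\end{question}

\begin{question}
Can $\cL$ be chosen to be the complexification, in the sense of \cite{RS}, of a real pseudoline arrangement?
\end{question}

\begin{question}
The group of $\cL$ contains the non-Hopfian groups of \cite{Kva,Suc}. Is there a symplectic line arrangement whose group is itself non-Hopfian?
\end{question}

\end{document}
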